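\documentclass[runningheads]{llncs}
\usepackage{amsmath,amsfonts,amssymb,stmaryrd}

\newtheorem{prop}{Proposition}
\newtheorem{obs}[prop]{Observation}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{qstn}[prop]{Question}

\newcommand{\FE}{\sqsubseteq}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\restrict}{{\upharpoonright}}

\begin{document}
\title{Rigidity and definability in the set-theoretic multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the generic multiverse of a countable transitive model of \ZFC, regarded as a bare partial order, determines each of its worlds. Moreover, \emph{every} collection of such models that is closed under set forcing is rigid under inclusion. For generic multiverses, and for the collection of all countable transitive models, the order is bi-interpretable without parameters with the hereditarily countable sets equipped with a predicate for the worlds. Thus the truth of a sentence at a world is a first-order property of the position of that world, and set forcing is definable from inclusion.
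\end{abstract}

\section{Introduction}

\subsection{The generic multiverse as a partial order}

Woodin's \emph{generic multiverse} $\GM(M)$ is the closure of a countable transitive model $M$ of \ZFC\ under set forcing extensions and grounds \cite{Woodin}. Hamkins and L\"owe \cite{HL13} study it as a Kripke structure, in which one moves up by forcing and down by passing to a ground. This structure has two ingredients: the \emph{frame}, which is a partial order, and the set theory that holds at each of its points. We ask how much the first ingredient knows about the second.

\begin{qstn}\label{q:main}
Does the isomorphism type of the partial order $\GM(M)$ depend on $M$? Does the position of a world in the order determine the theory of that world, or even the world itself?
\end{qstn}

Set forcing is only one of the constructions considered in the multiverse view of set theory \cite{Hamkins}, and the question is just as natural for larger collections of models ordered by inclusion. Examples are the outer models of $M$ and the \emph{hyperuniverse} of all countable transitive models of \ZFC\ \cite{AF}. There one may also ask whether the order can tell forcing extensions from other extensions.

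\subsection{The structure of the multiverse and related work}

Several theorems show that generic multiverses look alike. The \ZFC-provable modal logic of forcing is $\mathsf{S4.2}$ \cite{HL08}, and this is also the logic valid throughout any single generic multiverse \cite{Piribauer,HLin}. Usuba \cite{Usuba} proved that any two worlds of $\GM(M)$ have a common ground, settling the question about downward directedness in \cite{HL13}. Extending work of Mostowski \cite{Mostowski}, Habi\v{c}, Hamkins, Klausner, Verner and Williams \cite{Blockchains} embedded many partial orders into $\GM(M)$, constructed exact pairs, and showed that the existential theory of $\GM(M)$ is decidable, by a procedure independent of $M$. They proposed to study the global structure of $\GM(M)$ in the way that one studies the Turing degrees; cf.\ also \cite{Lau}.

The central global problems in degree theory are rigidity and bi-interpretability with second-order arithmetic. Slaman and Woodin solved both for the hyperdegrees and proved them equivalent for the Turing degrees \cite{Slaman,SW05}; a proof of the rigidity of the Turing degrees has recently been announced \cite{Turing}. Closer to our setting is the work of Farrington \cite{Farrington} on automorphisms of the degrees of constructibility, and that of Abraham and Shore \cite{AS} on the degrees of constructibility of Cohen reals.

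We take three ideas from Slaman and Woodin \cite{SW86,SW05}: their coding of antichains, the use of continuous functions on generic reals to analyse an isomorphism, and the use of rigidity to eliminate parameters.

\subsection{The results of this paper}

Our main result is Theorem~\ref{thm:rigid}: every collection of countable transitive models of \ZFC\ that is closed under set forcing is rigid under inclusion. Under a mild condition on heights, which holds in all the examples above, every isomorphism between two such collections is the identity. In particular, two generic multiverses are isomorphic only if they are equal, and a model is determined by the isomorphism type of the partial order of its forcing extensions. This answers Question~\ref{q:main}.

Theorem~\ref{thm:biint} strengthens the answer to a bi-interpretation without parameters. It yields, for instance, a first-order formula in the language of partial orders which holds of exactly those worlds that satisfy the continuum hypothesis, and another which defines set forcing in the hyperuniverse.

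The main difficulty is that an isomorphism might send a forcing extension to an extension of a quite different kind, in which the smaller model is not definable and the ordinals need not be the same. In \S\,\ref{sec:basic}, we show that it suffices, for the recovery of reals in large worlds, to have one Cohen extension whose image is a forcing extension. In \S\,\ref{sec:rigid}, we find such extensions by forcing alternately on the two sides of the isomorphism, and prove the main result. We treat definability in \S\,\ref{sec:def}. In \S\,\ref{sec:cons}, we draw consequences and show that the condition on heights cannot be dropped.

\subsection{Definitions}\label{ssec:definitions}

Throughout, \emph{model} means countable transitive model of \ZFC, and we assume that there is one. The \emph{height} $o(W)$ of a model $W$ is its set of ordinals. We write $W\FE V$ if $V$ is a set forcing extension of $W$.

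A \emph{multiverse} is a non-empty set $\M$ of models, ordered by inclusion, such that $W\in\M$ and $W\FE V$ imply $V\in\M$. Its members are \emph{worlds}. We write $\M_W$ for the multiverse $\{Y\in\M\,;\,W\subseteq Y\}$ and $[W,V]$ for the set of worlds between $W$ and $V$. We call $\M$ \emph{downward directed} if any two worlds have a lower bound. We call it \emph{normal} if, whenever two worlds have a greatest lower bound, its height is the minimum of their heights.

If all worlds have the same height, then $\M$ is normal. So the forcing extensions of $M$, the outer models of $M$, the models of height $o(M)$, and $\GM(M)$ are normal and downward directed multiverses. For $\GM(M)$ this uses Usuba's theorem, which also implies that $\subseteq$ and $\FE$ coincide on $\GM(M)$ \cite[\S\,1]{Blockchains}. The hyperuniverse is normal and downward directed as well, since $\bfL_\gamma$ is a lower bound of two models whose smaller height is $\gamma$.

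A \emph{real} is a subset of $\omega$, identified with its characteristic function, and $+$ denotes the symmetric difference of sets. A \emph{code} for a set $b$ is a real that codes a structure on a subset of $\omega$ isomorphic to $(\mathrm{tc}(\{b\}),\in)$. The sets that have codes form $\HC$. A model containing a code for $b$ contains $b$. For models $W$ and $V$, we have $W\subseteq V$ as soon as every set of ordinals in $W$ is in $V$.

A \emph{Cohen extension} is an extension by one Cohen real. A \emph{Cohen sequence} is a sequence $c=\langle c_n\,;\,n<\omega\rangle$ generic for the finite support product of Cohen forcing, and $c_{\neq n}$ is its restriction to $\omega\setminus\{n\}$. Recall that all countable atomless forcing notions are equivalent. We use four standard facts.

\begin{description}
\item[(F1)] Let $G$ be generic over $W$ for a complete Boolean algebra $\mathbb{B}\in W$. The models between $W$ and $W[G]$ are exactly the $W[G\cap\mathbb{D}]$ for complete subalgebras $\mathbb{D}\in W$ of $\mathbb{B}$. For each set of ordinals $b\in W[G]$, there is a least one, $W[b]$, containing $b$ \cite[Chapter 15]{Jech}.
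\item[(F2)] If $N\subseteq U$ are models and $H$ is generic over $U$ for a forcing in $N$, then $N[H]\cap U=N$.
\item[(F3)] If $N$ is a model and $v\notin N$, then $N$ has a forcing extension $N^\dagger$ such that $v\notin N[H]$ whenever $H$ is generic over $N^\dagger$ for a forcing in $N$.
\item[(F4)] Every real is the sum of two reals that are each Cohen over a given model $U$. If $U\subseteq Y$ and $\pow(\omega)^U$ is countable in the model $Y$, then every real of $Y$ is the sum of two such reals in $Y$.
\end{description}

For (F2), an $\in$-minimal counterexample $b$ would be a subset of a set in $N$, and could be read off in $N$ from a name $\sigma\in N$ and a condition forcing $\sigma=\check b$ over $U$. For (F3), let $N^\dagger$ be a forcing extension containing $v$ if there is one, and apply (F2). Fact (F4) is the Baire category theorem.

\section{Basic results about coding in intervals}\label{sec:basic}

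Fix a multiverse $\M$. Formulas in this section are first-order formulas in the language of partial orders. We begin with a version for models of the coding theorem of \cite{SW86}.

\begin{lem}\label{lem:antichain}
There is a formula $\chi$ with the following property. Let $W\FE U$, let $V$ be a Cohen extension of $U$, and let $\langle a_i\,;\,i<\omega\rangle\in U$ be a sequence of reals such that the models $W[a_i]$ are pairwise incomparable. Then there are $P_0,P_1\in[W,V]$ such that $\chi(X;U,P_0,P_1)$ defines $\{W[a_i]\,;\,i<\omega\}$ in the partial order $[W,V]$.
\end{lem}

\begin{proof}
Replacing $a_i$ by the set of numbers coding its initial segments, we may assume that it is infinite and computable from each of its infinite subsets. For $m<\omega$, let $C_m:=\{(i,n)\,;\,i<m\text{ and }n\in a_i\}$.

Force over $U$ with triples $(s_0,s_1,m)$, where $s_0$ and $s_1$ are finite partial functions from $\omega\times\omega$ to $2$ with the same domain. An extension may enlarge both functions and increase $m$, but the two new functions must agree at all new points of $C_m$. This forcing is countable and atomless in $U$, so $V$ contains a generic filter, yielding functions $g_0,g_1:\omega\times\omega\to2$. Each $g_j$ is Cohen over $U$, since any extension of $s_j$ can be copied to the other side.

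Let $P_j:=W[g_j]$. For $N\in[W,U]$, the join of $N$ and $P_j$ is $N[g_j]$. We claim that
\begin{quote}
$N[g_0]$ and $N[g_1]$ share a set of ordinals that is not in $N$ if and only if $a_i\in N$ for some $i$.
\end{quote}
Given the claim and (F1), we can let $\chi$ say that $X$ is minimal among those $N\subseteq U$ whose joins with $P_0$ and $P_1$ have a common lower bound not below $N$.

If $a_i\in N$, then the two sets $\{n\in a_i\,;\,g_j(i,n)=1\}$ differ only finitely, and they are not in $N$ by genericity.

Conversely, let $\sigma_0,\sigma_1\in N$ be Cohen names for subsets of an ordinal $\lambda$ such that $\sigma_0^{g_0}=\sigma_1^{g_1}\notin N$. Choose $(s_0,s_1,m)$ forcing this equality over $U$, such that $s_0$ forces over $N$ that $\sigma_0$ is new. Call $e\in\omega\times\omega$ \emph{pivotal} if there are $\xi<\lambda$ and extensions $t,t'$ of $s_0$ which have the same domain, differ exactly at $e$, and decide $\xi\in\sigma_0$ in opposite ways. The set $E$ of pivotal points is in $N$.

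The set $E$ is infinite. Indeed, any $s\supseteq s_0$ has two extensions with a common domain that decide some statement $\xi\in\sigma_0$ in opposite ways. Pass from one to the other by changing one value at a time. By successive extensions, find a single finite function, with domain disjoint from the common domain, whose union with each condition on this path decides $\xi\in\sigma_0$. Two consecutive decisions differ, which gives a pivotal point outside $\mathrm{dom}(s)$.

Also $E\subseteq C_m$. Otherwise let $\xi,t,t'$ witness that some $e\notin C_m$ is pivotal. Put $t_1:=s_1\cup(t\setminus s_0)$, and choose $w$ with domain disjoint from $\mathrm{dom}(t)$ such that $t_1\cup w$ decides $\xi\in\sigma_1$. Both $(t\cup w,t_1\cup w,m)$ and $(t'\cup w,t_1\cup w,m)$ extend $(s_0,s_1,m)$, and one of them forces the values of $\sigma_0$ and $\sigma_1$ to differ. This is impossible.

So for some $i<m$, the set $\{n\,;\,(i,n)\in E\}\in N$ is an infinite subset of $a_i$. Hence $a_i\in N$.\qed
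\end{proof}

\begin{lem}\label{lem:arith}
There are formulas with the following property. If $V$ is a Cohen extension of $W$, then for suitable parameters they define in $[W,V]$ a copy of the standard model of arithmetic whose $n$th element is $W[c_n]$, where $c\in V$ is a Cohen sequence over $W$.
\end{lem}

\begin{proof}
Write $V$ as a Cohen extension of $U=W[c,c',c'']$, where $c,c',c''$ are mutually generic Cohen sequences. Lemma~\ref{lem:antichain} defines the three families $\{W[c_n]\}_n$, $\{W[c'_n]\}_n$ and $\{W[c''_n]\}_n$. It also defines
$$\{W[c_l,c'_m,c''_n]\,;\,(l,m,n)\in R\}$$
when $R$ is the diagonal of $\omega^3$, the graph of addition, or the graph of multiplication. By mutual genericity, $W[c_l,c'_m,c''_n]$ lies above exactly one member of each of the first three families. So the diagonal identifies these families with each other, and the other two relations give the arithmetical operations.\qed
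\end{proof}

Fix these formulas. A \emph{ruler} is a tuple $p$ consisting of worlds $W\subseteq V$, its \emph{base} and \emph{top}, together with parameters for which the formulas define in $[W,V]$ a copy of the standard model of arithmetic. We write $D^p_n$ for the $n$th element of that copy. The \emph{trace} of a world $Z$ on $p$ is the real
$$\tr_p(Z):=\{n\,;\,D^p_n\subseteq Z\}.$$
Rulers and traces are preserved by order isomorphisms. The rulers given by Lemma~\ref{lem:arith} are called \emph{Cohen rulers}.

\begin{lem}\label{lem:trace}
Let $p$ be a ruler with base $W$ and top $V$.
\begin{enumerate}
\item[(a)] If $W\FE V$, and $Z,Y$ are worlds with $W\subseteq Z\subseteq Y$ and $V\subseteq Y$, then $\tr_p(Z)\in Y$.
\item[(b)] If $p$ is a Cohen ruler and $x$ is Cohen over $V$, then $x=\tr_p(Z)$ for some $Z\in[W,V[x]]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $V=W[G]$ with $G\subseteq\mathbb{B}$ as in (F1). We have $W[G\cap\mathbb{D}]\subseteq W[G\cap\mathbb{D}']$ exactly when $G\cap\mathbb{D}$ is the value of a nice $\mathbb{D}'$-name in $W$. So this preorder on the complete subalgebras is an element of $V$. Evaluating the formulas of the ruler in it, we find in $V$ a sequence $\langle\mathbb{D}_n\,;\,n<\omega\rangle$ with $D^p_n=W[G\cap\mathbb{D}_n]$. Now
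$$\tr_p(Z)=\{n\,;\,G\cap\mathbb{D}_n\in\pow(\mathbb{B})^Z\},$$
and $\pow(\mathbb{B})^Z$ is an element of $Z$, hence of $Y$.

(b) The sequence $c$ of the ruler is generic over $W[x]$. Take $Z:=W[x][c\restrict x]$.\qed
\end{proof}

\begin{prop}\label{prop:reduction}
Let $\pi:\M\to\M'$ be an isomorphism of multiverses. Suppose that $V$ is a Cohen extension of $W\in\M$ and that $\pi W\FE\pi V$. If $Y\supseteq V$ is a world in which $\pow(\omega)^V$ is countable, then every real of $Y$ is in $\pi Y$.
\end{prop}

\begin{proof}
By (F4), it suffices to consider a real $x\in Y$ that is Cohen over $V$. Take a Cohen ruler $p$ with base $W$ and top $V$. By Lemma~\ref{lem:trace}(b), there is $Z\in[W,Y]$ with $x=\tr_p(Z)=\tr_{\pi p}(\pi Z)$. Apply Lemma~\ref{lem:trace}(a) in $\M'$.\qed
\end{proof}

\section{Rigidity of the multiverse}\label{sec:rigid}

\begin{thm}\label{thm:rigid}
Let $\pi:\M\to\M'$ be an order isomorphism between multiverses.
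\begin{enumerate}
\item[(a)] For every $N\in\M$, one of $N$ and $\pi N$ is a rank initial segment of the other. In particular, they have the same reals.
\item[(b)] If $\M=\M'$, then $\pi$ is the identity.
\item[(c)] If $\M$ and $\M'$ are normal, then $\M=\M'$ and $\pi$ is the identity.
\end{enumerate}
\end{thm}

Fix $\pi$ for this section. We shall climb upwards until Proposition~\ref{prop:reduction} applies. In order to draw a conclusion about the world where we started, we must avoid a prescribed world on the way.

So fix $K\in\M$, to be specified at the end. Call $Y\in\M$ \emph{free} if $K\not\subseteq Y$, and call $Y'\in\M'$ free if $\pi K\not\subseteq Y'$. Then $\pi$ and $\pi^{-1}$ preserve freeness. By (F3), every free world $Y$ of either multiverse has an extension $Y^\dagger$ such that $Y[H]$ is free whenever $H$ is generic over $Y^\dagger$ for a forcing in $Y$. In particular, we can perform any forcing, on either side, and remain free.

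\begin{lem}\label{lem:star}
Let $U\in\M$ and $\beta<o(\pi U)$. There is a world $U^*\supseteq U$, free if $U$ is free, such that
$$\pi(N[x])\cap\pi U\cap\pow(\beta)\subseteq\pi N$$
for all worlds $N\subseteq U$ with $\beta<o(\pi N)$ and all $x$ Cohen over $U^*$.
\end{lem}

\begin{proof}
Let $g\subseteq\beta$ be generic over $\pi U$ for the forcing $\Fn(\beta,2)$ of finite partial functions, and let $U^*:=\pi^{-1}((\pi U)[g])$. If $U$ is free, choose $g$ so that $U^*$ is free.

Let $u$ belong to the left-hand side. Both $g$ and $g+u$ are generic over $\pi U$, hence over $\pi N$. So we have worlds
$$X:=\pi^{-1}((\pi N)[g])\quad\text{and}\quad X':=\pi^{-1}((\pi N)[g+u])$$
in $[N,U^*]$. The world $X[x]$ includes both $X$ and $N[x]$, so $\pi(X[x])$ contains $g$ and $u$. Hence $X'\subseteq X[x]$. By (F2), $X'\subseteq X[x]\cap U^*=X$. Thus $g+u\in(\pi N)[g]$, and by (F2) again, $u\in(\pi N)[g]\cap\pi U=\pi N$.\qed
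\end{proof}

Next we find a Cohen sequence whose independence is witnessed on the other side by sets of bounded rank.

\begin{lem}\label{lem:witness}
Above any free world there is a world $W$, with an ordinal $\beta<o(\pi W)$, a Cohen sequence $c$ over $W$ and sets $u_n\subseteq\beta$, such that $W[c]$ is free and
$$u_n\in\pi(W[c_n])\setminus\pi(W[c_{\neq n}])\quad\text{for all }n.$$
\end{lem}

\begin{proof}
Among the free Cohen extensions of the given world, choose $V$ with $\gamma:=o(\pi V)$ least. Write $V=W[c]$, where $W$ is itself a Cohen extension of the given world and $c$ is a Cohen sequence over $W$. By minimality, $o(\pi W)=\gamma$.

\smallskip\noindent
\emph{Case 1: $o(\pi(W[x]))>\gamma$ for a non-meagre set of Cohen reals $x$ over $W$.}
Since $W[c_n]\not\subseteq W[c_{\neq n}]$, there are sets of ordinals $u_n\in\pi(W[c_n])\setminus\pi(W[c_{\neq n}])$. Each is bounded in $\gamma$. Apply Lemma~\ref{lem:star} to $V$, once for each $n$. We see that comeagre many $x$ are Cohen over $V$, make $V[x]$ free, and satisfy $u_n\notin\pi(W[c_{\neq n}][x])$ for all $n$. Choose such an $x$ with $o(\pi(W[x]))>\gamma$. Then the world $W[x]$, the ordinal $\gamma$, the sequence $c$ and the sets $u_n$ are as required.

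\smallskip\noindent
\emph{Case 2: otherwise.}
For comeagre many $x$, the model $\pi(W[x])$ properly extends $\pi W$ and has height $\gamma$. As $\gamma$ is countable, there is $\beta<\gamma$ such that the set $B$ of those $x$ for which $\pi(W[x])\setminus\pi W$ contains a subset of $\beta$ is non-meagre. Since $B$ is closed under finite changes, it is non-meagre in every non-empty open set.

We construct reals $d_n$ and worlds $U_n$, using Lemma~\ref{lem:star} for this $\beta$, such that
\begin{itemize}
\item $U_0=W^\dagger$ and $U_{n+1}=U_n^*[d_n]$, where $d_n\in B$ is Cohen over $U_n^*$, and
\item each tail $\langle d_m\,;\,m\geq n\rangle$ is a Cohen sequence over $U_n^*$.
\end{itemize}
At stage $m$, we have $d_0,\dots,d_{m-1}$ and a finite condition $q$ on the coordinates $\geq m$. Bookkeeping gives us some $n\leq m$ and a dense set in $U_n^*$ for the $n$th tail. Since $(d_n,\dots,d_{m-1})$ is generic over $U_n^*$, some member of this dense set agrees with these reals and extends $q$. Replace $q$ by the part of that member on the coordinates $\geq m$. Then choose $d_m\in B$, Cohen over $U_m^*$, in agreement with $q$. There are only countably many dense sets to consider, so we can meet all of them.

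Now $W[d]$ is free, as $d$ is generic over $W^\dagger$. Choose $u_n\subseteq\beta$ in $\pi(W[d_n])\setminus\pi W$, and put $N_n:=W[d_0,\dots,d_{n-1}]\subseteq U_n$. Lemma~\ref{lem:star}, for $U_n$ with $N=W$, gives $u_n\notin\pi U_n$. Hence $u_n\in\pi U_{n+1}\setminus\pi N_n$. The same lemma, for $U_{n+1}$ with $N=N_n$ and $x$ the tail after $n$, gives $u_n\notin\pi(W[d_{\neq n}])$. So $W$, $\beta$, $d$ and the $u_n$ are as required.\qed
\end{proof}

These witnesses let us carry reals across $\pi$, up to a fixed reindexing. The reindexing is not asserted to lie in any world.

\begin{lem}\label{lem:reindex}
Above any free world there is a free world $Y_0$, with a function $k:\omega\to\omega$, such that for every world $Y\supseteq Y_0$, each real of $Y$ is of the form $k^{-1}[s]$ for a real $s\in\pi Y$.
\end{lem}

\begin{proof}
Take $W,\beta,c,u_n$ from Lemma~\ref{lem:witness}. Put $V:=W[c]$, and let $V^*$ be a free world as in Lemma~\ref{lem:star}. Collapsing first in $\M$ and then in $\M'$, find a free $Y_0\supseteq V^*$ such that $\pow(\omega)^{V^*}$ is countable in $Y_0$, and $\pi Y_0$ contains a surjection $e:\omega\to\pow(\beta)^{\pi V}$. Choose $k$ with $e(k(n))=u_n$.

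Let $Y\supseteq Y_0$. Preimages commute with $+$, so by (F4) it suffices to treat a real $x\in Y$ that is Cohen over $V^*$. Let $Z:=W[x][c\restrict x]\subseteq Y$. If $n\in x$, then $u_n\in\pi Z$. If $n\notin x$, then $Z\subseteq W[c_{\neq n}][x]$, and so $u_n\notin\pi Z$ by Lemma~\ref{lem:star}. Hence $x=k^{-1}[s]$ for
$$s:=\{i\,;\,e(i)\in\pow(\beta)^{\pi Z}\}.$$
This real is in $\pi Y$, because both $e$ and $\pow(\beta)^{\pi Z}$ are.\qed
\end{proof}

The following lemma will allow us to extract a Cohen real without knowing the reindexing. Its proof uses the rank analysis of Baumgartner and Dordal \cite{BD}, which Friedman and Hathaway \cite{FH} also use to build generics under external constraints, and Sacks's majority vote argument.

\begin{lem}\label{lem:extract}
Let $Y$ be a model, let $v\notin Y$ be a set of ordinals, and let $P_i$ for $i<\omega$ be arbitrary non-empty perfect subsets of $2^\omega$. There are a forcing extension $Y'$ of $Y$ with $v\notin Y'$ and a continuous $h:2^\omega\to2^\omega$ coded in $Y'$ such that every $h[P_i]$ has non-empty interior.
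\end{lem}

\begin{proof}
We may assume that $v\subseteq\lambda<o(Y)$; otherwise $v$ is omitted automatically, and the steps concerning it can be skipped. Let $T_i$ be the tree of initial segments of members of $P_i$. Choose $\ell(m,n)>m$ so large that, for $i\leq n$, each node of $T_i$ of length $m$ has at least $m+n+1$ extensions in $T_i$ of length $\ell(m,n)$. Call a finite or infinite sequence $f$ of natural numbers \emph{fast} if $f(n+1)\geq\ell(f(n),n)$ whenever $f(n+1)$ is defined.

We first add a fast function without adding $v$. Use the tree version of Hechler forcing in $Y$. A condition is a tree $T\subseteq\omega^{<\omega}$ with a stem, such that the stem and all nodes above it have cofinitely many immediate successors. Conditions with the same stem are compatible. We claim:
\begin{quote}
Let $E\in Y$ be an open set of conditions and let $T$ have a fast stem $s$. If every condition with stem $s$ has an extension in $E$, then $T$ has an extension in $E$ with a fast stem.
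\end{quote}
Working in $Y$, give rank $0$ to the stems of members of $E$. Give any other node the least rank $\alpha$, if there is one, such that infinitely many of its immediate successors have rank below $\alpha$. An unranked node has only finitely many ranked immediate successors. So if $s$ were unranked, there would be a condition with stem $s$ having only unranked nodes from $s$ on, and it would have no extension in $E$. Hence $s$ is ranked. Starting at $s$, repeatedly pass to a successor of smaller rank. There are infinitely many choices at each step, so we can stay in $T$ and keep the sequence fast. We arrive at the stem of some $T'\in E$, and $T\cap T'$ proves the claim.

The claim applies to all dense open sets in $Y$. It also lets us ensure that a given name $\sigma\in Y$ does not have value $v$. For the set
$$v_s:=\{\xi<\lambda\,;\,\text{some condition with stem $s$ forces }\xi\in\sigma\}$$
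is in $Y$, and so differs from $v$ at some $\xi$. If $\xi\in v_s\setminus v$, apply the claim to the conditions forcing $\xi\in\sigma$. If $\xi\in v\setminus v_s$, apply it to those forcing $\xi\notin\sigma$. In $\omega$ steps, we obtain a forcing extension $Y_1$ of $Y$ which contains a fast $f\in\omega^\omega$ and omits $v$.

Now choose a colouring $r:2^{<\omega}\to2$ by independent fair coin tosses, and put
$$h(a)(n):=r(a\restrict f(n+1)).$$
For $n\geq i$, consider the event that some node of $T_i$ of length $f(n)$ has all its extensions in $T_i$ of length $f(n+1)$ in one colour. Its probability is at most $2^{f(n)}\cdot2^{-f(n)-n}=2^{-n}$. By the Borel--Cantelli lemma, almost surely, for each $i$ only finitely many of these events occur. Then, by choosing a branch through a sufficiently long node of $T_i$, we can prescribe all later values of $h$. Thus $h[P_i]$ contains a basic open set.

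Almost every $r$ is random over $Y_1$, and almost surely $v\notin Y_1[r]$. For otherwise one name $\sigma\in Y_1$ would have value $v$ on a set of positive measure. By the Lebesgue density theorem, this set would fill more than half of some basic open set $O$. Then $v$ would be the set of $\xi<\lambda$ for which $\llbracket\xi\in\sigma\rrbracket$ fills more than half of $O$, and so $v\in Y_1$. Hence $Y':=Y_1[r]$ works for almost every $r$.\qed
\end{proof}

\begin{lem}\label{lem:both}
Above any free world there are a world $W$ and a free Cohen extension $V$ of $W$ such that $\pi W\FE\pi V$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:reindex} to $\pi$, and then, above the resulting world, to $\pi^{-1}$. We obtain a free world $Y_0$ and functions $k,l$ with the following property. For all $Y\supseteq Y_0$, each real of $Y$ is the $k$-preimage of a real of $\pi Y$, and each real of $\pi Y$ is the $l$-preimage of a real of $Y$.

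For $y$ Cohen over $\pi Y_0$, let $Y_y:=\pi^{-1}((\pi Y_0)[y])$. Choose a real $a_y\in Y_y$ and a name $\sigma_y\in\pi Y_0$ for a real such that
$$y=l^{-1}[a_y]\quad\text{and}\quad a_y=k^{-1}[(\sigma_y)^y].$$
There are countably many names, so for some $\sigma$ the set $B:=\{y\,;\,\sigma_y=\sigma\}$ is non-meagre. Fix a basic open set $O$ such that $B$ is non-meagre in every basic open subset of $O$. Let $C$ be the set of reals in $O$ that are Cohen over $\pi Y_0$.

The function $F(y):=k^{-1}[\sigma^y]$ is continuous on $C$. The equation $l^{-1}[F(y)]=y$ holds on the dense subset $B\cap O$ of $C$, and hence on all of $C$. So $F$ is injective. Therefore, for each basic open $O'\subseteq O$, the closure of $F[C\cap O']$ is perfect.

Apply Lemma~\ref{lem:extract} to $Y_0$, these perfect sets, and a set of ordinals in $K\setminus Y_0$. We get a free world $W\supseteq Y_0$ and a continuous $h$ coded in $W$ such that each $h[F[C\cap O']]$ is somewhere dense. Thus the preimage under $h\circ F$ of a closed nowhere dense set is nowhere dense in $C$, and preimages of meagre sets are meagre.

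We can therefore choose $y\in B\cap O$ such that $y$ is Cohen over $\pi W$ and $x:=h(F(y))$ is Cohen over $W^\dagger$. The world $\pi^{-1}((\pi W)[y])$ includes both $W$ and $Y_y$. So it contains the code of $h$ and the real $a_y=F(y)$, and hence it contains $x$. The Cohen extension $V:=W[x]$ is free and satisfies
$$\pi W\subseteq\pi V\subseteq(\pi W)[y].$$
By (F1), $\pi W\FE\pi V$.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:rigid}.}
(a) Let $\beta$ be below the heights of both $N$ and $\pi N$. Suppose that $u\subseteq\beta$ is in $N\setminus\pi N$. By (F3) and the Baire category theorem in $2^\beta$, there is $g\subseteq\beta$ such that $g$ and $g+u$ are each generic over $\pi N$ for $\Fn(\beta,2)$, and $u\notin(\pi N)[g]$. We now specify
$$K:=\pi^{-1}((\pi N)[g+u]).$$
Then $\pi^{-1}((\pi N)[g])$ is a free world above $N$. Take $W$ and $V$ above it by Lemma~\ref{lem:both}, and pass to a free $Y\supseteq V$ in which $\beta$ and $\pow(\omega)^V$ are countable. The world $Y$ contains a code for $u$. By Proposition~\ref{prop:reduction}, so does $\pi Y$. Thus $\pi Y$ includes $\pi N$ and contains $g$ and $u$. This means that $K\subseteq Y$, a contradiction.

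By symmetry, $N$ and $\pi N$ have the same subsets of every ordinal below both heights. By induction on $\alpha$ below both heights, they have the same $\bfV_\alpha$: at a successor step, a set of ordinals coding an enumeration of the common $\bfV_\alpha$ lies in both models, and reduces subsets of $\bfV_\alpha$ to sets of ordinals.

(b) Suppose that $\pi$ moves a world. By (a), after replacing $\pi$ by its inverse if necessary, we have $\pi N\subsetneq N$ for some $N$. Then $\pi^{n+1}N\subsetneq\pi^nN$ for all $n$. By (a), the heights of these worlds strictly decrease, which is impossible.

(c) Suppose that $\gamma:=o(\pi N)<o(N)$. Let $U$ and $U'$ be mutually generic extensions of $N$ in which $\gamma$ is countable. Then $U\cap U'=N$, so $\pi N$ is the greatest lower bound of $\pi U$ and $\pi U'$. By (a), these two worlds contain codes for $\gamma$, so their heights exceed $\gamma$. This contradicts normality. By symmetry, $o(\pi N)=o(N)$, and (a) gives $\pi N=N$.\qed

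\section{Definability in the multiverse}\label{sec:def}

The order $(\M,\subseteq)$ is definable in the structure $(\HC,\in,\M)$, where $\M$ is a unary predicate. We now prove the converse.

\begin{thm}\label{thm:biint}
Every normal and downward directed multiverse $\M$ is bi-inter\-pre\-table with $(\HC,\in,\M)$, uniformly and without parameters. That is, there are formulas $\delta,\varepsilon,\eta$ in the language of partial orders such that, for every such $\M$, there is a map $\val$ from the tuples satisfying $\delta$ onto $\HC$, uniformly definable in $(\HC,\in,\M)$, with
\begin{align*}
(\M,\subseteq)\models\varepsilon(\bar s,\bar t)&\iff\val(\bar s)\in\val(\bar t)\text{, and}\\
(\M,\subseteq)\models\eta(\bar s,W)&\iff\val(\bar s)=W.
\end{align*}
\end{thm}

\begin{proof}
All definitions below are given by formulas that do not depend on $\M$.

\smallskip\noindent
\emph{Step 1: worlds can be recovered from reals.}
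Let $Y$ be a world and let $\beta$ be a countable ordinal. Then $\beta<o(Y)$ if and only if $Y$ is the greatest lower bound of two worlds containing codes for $\beta$. One direction uses mutually generic collapses, and the other is normality. If $u\subseteq\beta<o(Y)$, then $u\in Y$ if and only if every world above $Y$ containing a code for $\beta$ contains a code for $u$. Indeed, if $u\notin Y$, then by (F3) we can collapse $\beta$ without adding $u$.

So from the order and the relation ``the real $a$ is in $X$'', for worlds $X\supseteq Y$, we can define the sets of ordinals of $Y$. We can then define $Y$ as an element of $\HC$: it is the unique model with those sets of ordinals.

\smallskip\noindent
\emph{Step 2: an interpretation with parameters.}
Call a ruler $p$ \emph{full} if every real is of the form $\tr_p(Z)+\tr_p(Z')$. Cohen rulers are full, by (F4) and Lemma~\ref{lem:trace}(b). With a full ruler as parameter, the order interprets the standard model of second-order arithmetic, and hence $(\HC,\in)$. If $\tr_p(Z)+\tr_p(Z')$ is a code, let $\val(p,Z,Z')$ be the set it codes. With this parameter, we may thus quantify over reals and elements of $\HC$, refer to traces on $p$, and say ``for comeagre many reals''.

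Let $W$ be a world. Take mutually generic Cohen reals $e_0,e_1,e_2$ over $W$, and put $V:=W[e_0,e_1,e_2]$. For $j<2$, take a Cohen ruler $p_j$ with base $W$, top $V_j:=W[e_j]$ and Cohen sequence $c^j$. Lemma~\ref{lem:antichain} gives parameters defining $\{W[c^0_n,c^1_n]\,;\,n<\omega\}$, and with it the bijection $D^{p_0}_n\mapsto D^{p_1}_n$. Let $\bar r$ list all of these parameters, beginning with $p_0$. We interpret $\HC$ by means of $p_0$, and can refer to traces on both rulers.

Let $x$ be Cohen over $V$. By Lemma~\ref{lem:trace}, $V_j[x]$ is the least world above $V_j$ that includes some $Z\supseteq W$ with $\tr_{p_j}(Z)=x$. Moreover, $W[x]=V_0[x]\cap V_1[x]$ is the greatest lower bound of these two worlds. So $\bar r$ defines a partial map $\Phi$ from reals to worlds such that $\Phi(x)=W[x]$ for comeagre many $x$.

For a world $Y\supseteq W$ and a real $a$, we claim that $a\in Y$ if and only if
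\begin{quote}
for comeagre many $x$, every world that includes $Y$ and $\Phi(x)$ also includes $\Phi(x+a)$.
\end{quote}
The forward direction is clear. If $a\notin Y$, then by (F3), for comeagre many $x$ the world $Y[x]$ omits $a$, and hence omits $x+a$. This proves the claim.

By Step 1, the parameters $\bar r$ define the map $f_{\bar r}$ that sends each world in $\M_W$ to itself, regarded as an element of the interpreted $\HC$. For an arbitrary tuple $\bar r$, we write $f_{\bar r}$ for whatever the same formula defines.

\smallskip\noindent
\emph{Step 3: an interpretation of $\HC$ without parameters.}
A countable binary relation on $\M_W$ is an element of $\HC$. So by Step 2 there is a single formula $\theta$ such that, for every $W$, every countable binary relation on $\M_W$ is defined by $\theta$ with suitable parameters. Call a relation \emph{coded} if it is defined by $\theta$ with some parameters, and call a set coded if its diagonal is.

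A tuple is a ruler if and only if the structure it defines satisfies Robinson arithmetic, and every coded set containing its zero and closed under its successor includes its domain. This is because the standard part of the structure is a countable set of worlds above the base, and so is coded. A ruler is full if and only if every coded subset of its domain is given by the sum of two traces.

For rulers $p$ and $q$, the relation $\{(D^p_n,D^q_n)\,;\,n<\omega\}$ is coded, since their bases have a common lower bound. It is therefore the least coded relation that contains the pair of zeros and is closed under simultaneous successor.

All of these conditions are first-order. Let $\delta(p,Z,Z')$ say that $p$ is a full ruler and that $\tr_p(Z)+\tr_p(Z')$ is a code. Since we can compare reals across different rulers, membership between values is defined by a formula $\varepsilon$.

\smallskip\noindent
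\emph{Step 4: identifying the worlds without parameters.}
Call $\bar r$ \emph{faithful} if it begins with a full ruler, say with base $W$, and $f_{\bar r}$ is an order isomorphism from $\M_W$ onto some multiverse. This is a first-order property of $\bar r$, because being a multiverse is a first-order property of a subclass of $(\HC,\in)$.

By Step 2, every world $W$ is the base of a faithful tuple. By Theorem~\ref{thm:rigid}(a), for \emph{every} faithful $\bar r$ with base $W$, the model $f_{\bar r}(W)$ has the same reals as $W$. Hence the relation ``the real $a$ is in $W$'' is definable without parameters. Step 1 now gives $\eta$.

Finally, the definition of $\val$ in terms of rulers, traces and codes can be carried out in $(\HC,\in,\M)$.\qed
\end{proof}

\section{Consequences}\label{sec:cons}

By Theorem~\ref{thm:biint}, a relation between worlds is definable in the order exactly if it is definable in $(\HC,\in,\M)$, and the translation of formulas is recursive. Satisfaction in a countable model is definable in $\HC$, and so is the relation $\FE$. This gives our first two corollaries.

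\begin{cor}\label{cor:truth}
There is a recursive map $\varphi\mapsto\varphi^\circ$, from sentences of set theory to formulas in the language of partial orders, such that for every normal and downward directed multiverse $\M$ and every $W\in\M$,
$$W\models\varphi\iff(\M,\subseteq)\models\varphi^\circ(W).$$
\end{cor}

In particular, Woodin's multiverse truth is a property of the frame alone: $\varphi$ holds throughout $\GM(M)$ if and only if the order satisfies $\forall X\,\varphi^\circ(X)$.

\begin{cor}
In the hyperuniverse, the relations $W\FE V$, $V\in\GM(W)$, $W\in V$ and $o(W)=o(V)$ are first-order definable from inclusion without parameters. The same formulas work in the collection of all models of a given height.
\end{cor}

The next corollary contrasts with the decidability of the existential theory proved in \cite{Blockchains}.

\begin{cor}
\begin{enumerate}
\item[(a)] True second-order arithmetic is reducible to the first-order theory of every generic multiverse. It is recursively isomorphic to the theory of the generic multiverse of the minimal model, and to that of the hyperuniverse.
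\item[(b)] There are $2^{\aleph_0}$ generic multiverses that are pairwise not elementarily equivalent as partial orders.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The reduction comes from Theorem~\ref{thm:biint}. In the two special cases, $\M$ is definable in $(\HC,\in)$ without parameters. So there are one-one reductions in both directions, and Myhill's theorem applies.

(b) Models have $2^{\aleph_0}$ different theories, since any Cohen real over the minimal model can be coded by forcing into the continuum function below $\aleph_\omega$. By \cite{FHR}, the generic mantle is a definable class that is constant across a generic multiverse, and every model is the generic mantle of one of its class forcing extensions. By Corollary~\ref{cor:truth}, the theory of the order $\GM(M)$ determines the theory of its generic mantle.\qed
\end{proof}

Let us return to modal logic. The propositional principles of forcing valid throughout a generic multiverse do not depend on the multiverse. If we add propositional quantifiers, ranging over all sets of worlds, then the upward modality alone expresses all of set theory.

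\begin{cor}
For every sentence $\varphi$ of set theory, there is a closed formula of monomodal logic with propositional quantifiers which, in every frame $(\GM(M),\FE)$, holds at exactly those worlds that satisfy $\varphi$.
\end{cor}

\begin{proof}
At a world $W$, the formula $\Diamond p\wedge\forall q\,(\Box(p\to q)\vee\Box(p\to\neg q))$ says that $p$ holds at exactly one world above $W$. For two such propositions, $\Diamond(p\wedge\Diamond p')$ says that the first world is below the second. So we can express at $W$ any first-order statement about the order $\GM(M)_W$. Express that its least element satisfies $\varphi^\circ$, and apply Corollary~\ref{cor:truth} to $\GM(M)_W$.\qed
\end{proof}

Rigidity holds for all multiverses, whereas Theorem~\ref{thm:rigid}(c) assumes normality. Our last observation shows that some such assumption is necessary, so that the conclusion of Theorem~\ref{thm:rigid}(a) cannot be improved to equality.

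\begin{obs}
Suppose that a model $N$ has a proper rank initial segment $N_0=\bfV_\gamma^N$ satisfying \ZFC. Then there are two distinct isomorphic multiverses.
\end{obs}

\begin{proof}
Let $\M$ consist of the forcing extensions of $N$. Call a world \emph{small} if it is $N[H]$ for a generic $H$ on a forcing in $N_0$. By (F1), the small worlds form an initial segment of $\M$. Let $\pi$ send each small $N[H]$ to $N_0[H]=\bfV_\gamma^{N[H]}$ and fix all other worlds. For small $N[H]$ and any $X\in\M$, both $N[H]\subseteq X$ and $N_0[H]\subseteq\pi X$ are equivalent to $H\in X$. It follows that $\pi$ is an order isomorphism onto its range. The range is closed under forcing, because $N_0$ and $N$ have the same generic filters on forcing notions in $N_0$. It contains $N_0$, which is not in $\M$.\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
U.~Abraham and R.~A. Shore.
\newblock The degrees of constructibility of {C}ohen reals.
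\newblock {\em Proceedings of the London Mathematical Society}, 53(2):193--208, 1986.

\bibitem{AF}
T.~Arrigoni and S.-D. Friedman.
\newblock The hyperuniverse program.
\newblock {\em Bulletin of Symbolic Logic}, 19(1):77--96, 2013.

\bibitem{BD}
J.~E. Baumgartner and P.~Dordal.
\newblock Adjoining dominating functions.
\newblock {\em Journal of Symbolic Logic}, 50(1):94--101, 1985.

\bibitem{Farrington}
P.~Farrington.
\newblock Hinges and automorphisms of the degrees of non-constructibility.
\newblock {\em Journal of the London Mathematical Society}, 28(2):193--202, 1983.

\bibitem{FH}
S.-D. Friedman and D.~Hathaway.
\newblock Generic coding with help and amalgamation failure.
\newblock {\em Journal of Symbolic Logic}, 86(4):1385--1395, 2021.

\bibitem{FHR}
G.~Fuchs, J.~D. Hamkins, and J.~Reitz.
\newblock Set-theoretic geology.
\newblock {\em Annals of Pure and Applied Logic}, 166(4):464--501, 2015.

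\bibitem{Blockchains}
M.~E. Habi\v{c}, J.~D. Hamkins, L.~D. Klausner, J.~Verner, and K.~J. Williams.
\newblock Set-theoretic blockchains.
\newblock {\em Archive for Mathematical Logic}, 58:965--997, 2019.

\bibitem{Hamkins}
J.~D. Hamkins.
\newblock The set-theoretic multiverse.
\newblock {\em Review of Symbolic Logic}, 5(3):416--449, 2012.

\bibitem{HLin}
J.~D. Hamkins and {\O}.~Linnebo.
\newblock The modal logic of set-theoretic potentialism and the potentialist maximality principles.
\newblock {\em Review of Symbolic Logic}, 15(1):1--35, 2022.

\bibitem{HL08}
J.~D. Hamkins and B.~L\"owe.
\newblock The modal logic of forcing.
\newblock {\em Transactions of the American Mathematical Society}, 360(4):1793--1817, 2008.

\bibitem{HL13}
J.~D. Hamkins and B.~L\"owe.
\newblock Moving up and down in the generic multiverse.
\newblock In {\em Logic and its Applications, ICLA 2013}, volume 7750 of {\em Lecture Notes in Computer Science}, pages 139--147. Springer, 2013.

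\bibitem{Jech}
T.~Jech.
\newblock {\em Set Theory}.
\newblock Springer, 3rd edition, 2003.

\bibitem{Lau}
D.~Lau.
\newblock Forcing as a local method of accessing small extensions, 2024.
\newblock arXiv:2409.03441.

\bibitem{Mostowski}
A.~Mostowski.
\newblock A remark on models of the {G}\"odel--{B}ernays axioms for set theory.
\newblock In {\em Sets and Classes}, pages 325--340. North-Holland, 1976.

\bibitem{Turing}
OpenAI.
\newblock Rigidity of the {T}uring degrees, 2026.
\newblock Preprint, \texttt{github.com/openai/math}.

\bibitem{Piribauer}
J.~Piribauer.
\newblock The modal logic of generic multiverses.
\newblock Master's thesis, Universiteit van Amsterdam, 2017.

\bibitem{Slaman}
T.~A. Slaman.
\newblock Degree structures.
\newblock In {\em Proceedings of the International Congress of Mathematicians, Kyoto 1990}, pages 303--316. Springer, 1991.

\bibitem{SW86}
T.~A. Slaman and W.~H. Woodin.
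\newblock Definability in the {T}uring degrees.
\newblock {\em Illinois Journal of Mathematics}, 30(2):320--334, 1986.

\bibitem{SW05}
T.~A. Slaman and W.~H. Woodin.
\newblock Definability in degree structures, 2005.
\newblock Preprint.

\bibitem{Usuba}
T.~Usuba.
\newblock The downward directed grounds hypothesis and very large cardinals.
\newblock {\em Journal of Mathematical Logic}, 17(2):1750009, 2017.

\bibitem{Woodin}
W.~H. Woodin.
\newblock The continuum hypothesis, the generic-multiverse of sets, and the {$\Omega$} conjecture.
\newblock In {\em Set Theory, Arithmetic, and Foundations of Mathematics}, pages 13--42. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
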